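# Caputo's spectral gap conjecture: a common vertex, bounded rank, and an asymptotic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo conjectured that the block shuffle on any weighted hypergraph has the same spectral gap as the one-particle walk. We prove this for every hypergraph whose blocks share a vertex, and for every $n$-vertex hypergraph whose blocks have size at most $\frac1{10}\sqrt{\log n}$. For arbitrary weighted hypergraphs, we prove that the ratio of the two gaps is at least $1/14$ and tends to $1$ uniformly as $n\to\infty$.

## 1. Introduction

Let $n\ge2$. For $A\subseteq[n]$ put
$$P_A=\frac1{|A|!}\sum_{\sigma\in \mathrm{Sym}(A)}\sigma,\qquad Q_A=1-P_A .$$
These are orthogonal projections in every orthogonal representation of $S_n$. A weighted hypergraph is a family of weights $w_A\ge0$, and its *blocks* are the sets with $w_A>0$. The *block shuffle* permutes the labels in $A$ uniformly at rate $w_A$. Its Laplacian is
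$$L=\sum_A w_AQ_A .$$

Let $V_\mu$ be the real irreducible representation indexed by $\mu\vdash n$. The gap $\lambda$ of the one-particle walk is the least eigenvalue of $L$ on $V_{(n-1,1)}=\mathbf 1^\perp\subset\mathbb R^n$. The gap $\gamma$ of the shuffle is the least eigenvalue of $L$ over all $V_\mu$ with $\mu\ne(n)$. Thus $\gamma\le\lambda$, and **Caputo's conjecture** states that $\gamma=\lambda$.

### Previous results

Caputo, Liggett and Richthammer [CLR] proved the conjecture for graphs. Bristiel and Caputo [BC] proved it when $w_A$ depends only on $|A|$. The main theorem of Alon, Kozma and Puder [AKP], whose proof is computer-assisted, gives it when there is a set $B$ such that
$$\text{every block } A \text{ satisfies } A\supseteq B \text{ and } |A\setminus B|\le2. \tag{$*$}$$
They also treat tree-like hypergraphs and blocks of size at least $n-1$, and they announce the case $n\le6$. Zhu [Zh] gave new proofs of two of their operator inequalities. The general conjecture is listed as open in [CQS].

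For blocks of size at most $k$, comparison with a graph and [CLR] give $\gamma\ge\lambda/(k-1)$. A comparison principle of Hermon, Kozma and Salez gives $\gamma\ge\lambda/(4\log 2n)$; see Section 3. I know of no earlier general bound with a constant independent of both $k$ and $n$.

### New results

**Theorem A.** *If all blocks contain a common vertex, then $\gamma=\lambda$.*

**Theorem B.** *Let $k\ge2$. If all blocks have size at most $k$ and $n\ge e^{100k^2}$, then $\gamma=\lambda$.*

**Theorem C.** *Every weighted hypergraph on $n$ vertices satisfies*
$$\gamma\ \ge\ \max\Big\{\frac1{14},\ 1-\frac8{(\log n)^{1/3}}\Big\}\,\lambda .$$

For $B\ne\emptyset$, Theorem A removes the condition $|A\setminus B|\le2$ from $(*)$ altogether. For $B=\emptyset$, where $(*)$ is the graph case, Theorem B replaces $2$ by any fixed $k$ once $n$ is large. Theorem C proves the conjecture asymptotically, with no assumption on the blocks or weights. The exact conjecture in full generality is not proved here.

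Theorems B and C rest on a new estimate for graphs. Write $\alpha_{ij}=1-(i\,j)$, with $\alpha_{ii}=0$. For a symmetric matrix $c$ with nonnegative entries, put
$$\Gamma(c)=\sum_{i<j}c_{ij}\alpha_{ij}.$$
On $\mathbb R^n$ this acts as the graph Laplacian, which we denote by $\ell$.

**Theorem D.** *Let $\ell$ have spectral gap $\lambda$, and let $d=n-\mu_1\ge1$. On $V_\mu$,*
$$\Gamma(c)\ \ge\ \Big(1-\frac9{\sqrt{\log(n/d)}}\Big)\,d\lambda .$$

Alon [Al, Theorem 1.7] recently proved $\Gamma(c)\ge c_0d\lambda$ for $d\le n/2$, with an absolute constant $c_0>0$. Theorem D gives the constant $1-o(1)$ for $d=o(n)$. The complete graph shows that the constant $1$ cannot be increased.

### Conventions and standard facts

Throughout, $\mu\ne(n)$ and $d=n-\mu_1$. Inequalities between symmetric operators are inequalities of quadratic forms. All our bounds are trivial if $\lambda=0$, so we assume $\lambda>0$. The content of a box of a Young diagram is its column index minus its row index.

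**(F1)** The eigenvalues of $X_v=\sum_{j\ne v}(v\,j)$ on $V_\mu$ are the contents of the removable boxes of $\mu$. Hence $\sum_j\alpha_{vj}=n-1-X_v\ge d$.

**(F2)** The sum of all transpositions acts on $V_\nu$ as $\mathrm{ct}(\nu)$, the sum of the contents of $\nu$. The restriction of $V_\mu$ to $\mathrm{Sym}(A)$ contains only representations $V_\nu$ with $\nu\subseteq\mu$.

**(F3)** By Young's rule, $V_\mu$ occurs in the functions on $d$-tuples of distinct vertices, but not in the functions on $(d-1)$-tuples of distinct vertices. Extending by zero, we may therefore realize $V_\mu$ as a space of functions on $[n]^d$ that vanish on tuples with a repeated entry and sum to zero in each coordinate.

## 2. Proof of Theorem A

Let $v$ be the common vertex. For a Euclidean space $\mathcal H$ and $g=(g_1,\dots,g_n)\in\mathcal H^n$, put
$$\operatorname{Var}(g)=\sum_i\|g_i\|^2-\frac1n\Big\|\sum_ig_i\Big\|^2 .$$
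Let $S_n$ act on $\mathcal H^n$ by permuting coordinates. Then $\|Q_Ag\|^2\le\operatorname{Var}(g)$. Applying the definition of $\lambda$ in each coordinate of $\mathcal H$ gives
$$\sum_Aw_A\|Q_Ag\|^2\ge\lambda\operatorname{Var}(g).\tag{1}$$

Let $t_i=(v\,i)$, with $t_v=1$. Call a linear map $J:V_\mu\to\mathcal H^n$ *admissible* if $(Jf)_i=(Jf)_v$ whenever $t_if=f$. Scalar multiples and orthogonal direct sums of admissible maps are admissible. Variances add under direct sums.

**Lemma 1.** *There is an admissible map $J$ with $\operatorname{Var}(Jf)=\|f\|^2$ for all $f\in V_\mu$.*

*Proof.* For each eigenvalue $z$ of $X_v$ on $V_\mu$, let $E_z$ be its spectral projection. The map
$$(J^zf)_i=E_zt_if$$
is admissible. The projection $E_z$ commutes with the stabilizer of $v$, and the $t_i$ represent the cosets of this stabilizer. So $\sum_it_iE_zt_i$ commutes with $S_n$, and by Schur's lemma it is a scalar $a_z>0$. Also $\sum_iE_zt_i=(1+z)E_z$. Therefore
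$$\operatorname{Var}(J^zf)=a_z\|f\|^2-\frac{(1+z)^2}{n}\|E_zf\|^2 .$$
If $-1$ is an eigenvalue of $X_v$, a multiple of the map with $z=-1$ proves the lemma.

Otherwise, consider also the admissible map $(J'f)_i=e_i\otimes\alpha_{vi}f\in\mathbb R^n\otimes V_\mu$. Its coordinates are mutually orthogonal, and $\alpha_{vi}^2=2\alpha_{vi}$. Hence
$$\operatorname{Var}(J'f)=\sum_zb_z\|E_zf\|^2,\qquad b_z=2\Big(1-\frac1n\Big)(n-1-z),$$
and $b_z>0$ by (F1). Take
$$J=J'\oplus\bigoplus_z\frac{\sqrt{nb_z}}{1+z}\,J^z .$$
The terms $\|E_zf\|^2$ cancel, leaving $\operatorname{Var}(Jf)=\sum_z na_zb_z(1+z)^{-2}\,\|f\|^2$. The constant is positive, so we can rescale $J$. ∎

Now let $A$ be a block. Since $v\in A$, the vector $P_Af$ is fixed by $t_i$ for all $i\in A$. Thus $JP_Af$ is constant on $A$, that is, $Q_AJP_Af=0$. It follows that
$$\|Q_AJf\|^2=\|Q_AJQ_Af\|^2\le\operatorname{Var}(JQ_Af)=\|Q_Af\|^2 .$$
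Multiply by $w_A$, sum over $A$, and use (1). This gives $\langle f,Lf\rangle\ge\lambda\operatorname{Var}(Jf)=\lambda\|f\|^2$, proving Theorem A. ∎

## 3. Comparison with graphs, and Theorem B

Let $K_A=\sum_{\{i,j\}\subseteq A}\alpha_{ij}$. On $\mathbb R^n$ we have $Q_A=K_A/|A|$. So the graph with weights
$$c_{ij}=\sum_{A\ni i,j}\frac{w_A}{|A|}\qquad(i\ne j)$$
has the same one-particle Laplacian $\ell$, and the same gap $\lambda$, as the hypergraph. Whenever a hypergraph is given, $c$ denotes this graph.

**Lemma 2.** *Suppose all blocks have size at most $k$, where $k\ge2$. On $V_\mu$,*
$$\Gamma(c)\le\min(d,k-1)\,L .$$
*If $\mu$ is not the hook $(n-d,1^d)$, then also $\Gamma(c)\le d(1-1/k)\,L$.*

*Proof.* Let $A$ be a block of size $m\ge2$, and let $V_\nu$ occur in the restriction of $V_\mu$ to $\mathrm{Sym}(A)$. Write $\bar\nu$ for $\nu$ without its first row, and put $r=|\bar\nu|$. Then $r\le\min(d,k-1)$.

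If $r=0$, both $K_A$ and $Q_A$ vanish on $V_\nu$. Otherwise $Q_A=1$ on $V_\nu$, and (F2) gives
$$K_A=\binom m2-\mathrm{ct}(\nu)=rm-\Delta,\qquad \Delta=\binom r2+\mathrm{ct}(\bar\nu).$$
If $\bar\nu$ is a single column, then $\Delta=0$. Among the other diagrams of size $r$, the content sum is least for $(2,1^{r-2})$, so for them $\Delta\ge r$. In all cases $K_A/m\le r$, which gives the first claim.

Suppose $\mu$ is not a hook. If $r<d$, then $r\le\min(d-1,k-1)\le d(1-1/k)$. If $r=d$, then $\bar\nu=\bar\mu$ is not a column, so $K_A/m\le d-d/m\le d(1-1/k)$. ∎

The next lemma is the comparison principle of Hermon, Kozma and Salez (see [Al]). Its doubling step goes back to Alon and Kozma [AK].

**Lemma 3.** *For $\tau>0$, we have $\tau\,\Gamma(c)\ge\Gamma(e^{-\tau\ell})$ in every representation.*

*Proof.* Let $R$ be a symmetric stochastic matrix. The octopus inequality [CLR, Theorem 2.3] at the vertex $v$ states that
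$$(1-R_{vv})\sum_{j\ne v}R_{vj}\alpha_{vj}\ \ge\sum_{i<j,\ i,j\ne v}R_{vi}R_{vj}\alpha_{ij}.$$
Add $R_{vv}\sum_jR_{vj}\alpha_{vj}$ to both sides and sum over $v$. This gives $2\Gamma(R)\ge\Gamma(R^2)$. Iterating, $2^m\Gamma(e^{-\tau\ell/2^m})\ge\Gamma(e^{-\tau\ell})$. Now let $m\to\infty$. ∎

**Corollary 4.** *On $V_\mu$ we have $\Gamma(c)\ge d\lambda/(4\log 2n)$. If all blocks have size at most $d/(4\log2n)$, then $L\ge\lambda$ on $V_\mu$.*

*Proof.* For $\tau=(\log 2n)/\lambda$, every entry of $e^{-\tau\ell}$ is at least $1/n-e^{-\lambda\tau}=1/(2n)$. By (F1), $K_{[n]}\ge nd/2$, so $\Gamma(e^{-\tau\ell})\ge d/4$. Apply Lemma 3 and then Lemma 2. ∎

**Proof of Theorem B, given Theorem D.** We show that $L\ge\lambda$ on each $V_\mu$.

Suppose first that $\mu$ is a hook, so that $V_\mu=\bigwedge^d\mathbf 1^\perp$. Since $\alpha_{ij}$ has rank one on $\mathbf 1^\perp$, it acts on the exterior power as a derivation. Each eigenvalue of $\Gamma(c)$ on $V_\mu$ is therefore a sum of $d$ eigenvalues of $\ell$ on $\mathbf 1^\perp$, as observed by Bacher [Ba]. Hence $\Gamma(c)\ge d\lambda$, and Lemma 2 gives $L\ge\lambda$.

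If $d\ge4k\log2n$, Corollary 4 applies.

In the remaining case, $\mu$ is not a hook and $d<4k\log2n$. Since $\log n\ge100k^2\ge400$, we have $d\le(\log n)^2\le n^{0.19}$. Thus $\log(n/d)\ge81k^2$, and Theorem D gives $\Gamma(c)\ge d(1-1/k)\lambda$. The second part of Lemma 2 gives $L\ge\lambda$. ∎

## 4. The constant $1/14$ in Theorem C

Let $f\in V_\mu$ be a unit vector.

**Case $d\le5n/7$.** This case follows the method of [Al]. Put $R=e^{-3\ell/\lambda}$, so that $R\le1/20$ on $\mathbf 1^\perp$. Realize $f$ as in (F3), and write $x^{p\to j}$ for the tuple $x$ with $x_p$ replaced by $j$. In the Dirichlet form, keep only the swaps of an occupied vertex with an empty one:
$$\langle f,\Gamma(R)f\rangle\ge\sum_x\sum_{p=1}^d\sum_{j\notin x}R_{x_pj}\big(f(x)^2-f(x)f(x^{p\to j})\big).$$
For a set $Y$ of size $d$,
$$\sum_{i\in Y,\,j\notin Y}R_{ij}=\langle\mathbf 1_Y,(I-R)\mathbf 1_Y\rangle\ge\frac{19}{20}\,d\Big(1-\frac dn\Big).$$
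For fixed $p$, the sum of the products $R_{x_pj}f(x)f(x^{p\to j})$ is at most $\langle f,R^{(p)}f\rangle$, where $R^{(p)}$ is $R$ acting on coordinate $p$. Indeed, the missing terms vanish, except for the nonnegative terms with $j=x_p$. By (F3), $\langle f,R^{(p)}f\rangle\le1/20$. Hence
$$\Gamma(R)\ge\Big(\frac{19}{20}\cdot\frac27-\frac1{20}\Big)d\ge\frac{3d}{14}.$$
Lemmas 3 and 2 give $L\ge\lambda/14$.

**Case $d>5n/7$.** Put $r=1/\sqrt{14}$. Let $B\subseteq[n]$ be a largest set with $\|Q_Bf\|\le r$. Singletons qualify, so we may choose $v\in B$. Define
$$g(j)=\tfrac12\|\alpha_{vj}f\| .$$
Then $g\le r$ on $B$, and (F1) gives $\sum_jg(j)^2\ge d/2\ge5r^2n$.

We claim that $\operatorname{Var}(g)\ge r^2|B|$. If the mean of $g$ is at least $2r$, the vertices of $B$ alone contribute this much. Otherwise $\operatorname{Var}(g)\ge5r^2n-4r^2n\ge r^2|B|$.

For any $A$, the function $j\mapsto\frac12\|\alpha_{vj}P_Af\|$ is constant on $A$. It is zero there if $v\in A$, and it is constant by conjugation if $v\notin A$. This function differs from $g$ by at most $\|Q_Af\|$ at each vertex, so $\|Q_Ag\|^2\le|A|\,\|Q_Af\|^2$. For $|A|\le|B|$ we obtain
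$$\|Q_Ag\|^2\le14\operatorname{Var}(g)\,\|Q_Af\|^2 .$$
For $|A|>|B|$ the same inequality holds, because then $\|Q_Af\|^2>1/14$. Summing with weights $w_A$ and using (1) gives $\lambda\le14\langle f,Lf\rangle$. ∎

## 5. Proof of Theorem D

### 5.1 Negative dependence

Say that a random permutation $\sigma$ has *property (N)* if, for all $z:[n]\to[0,\infty)$ and all $Y\subseteq[n]$,
$$\mathbb E\prod_{i\in Y}z(\sigma i)\le\prod_{i\in Y}\mathbb E\,z(\sigma i).$$
The following is a form of Liggett's inequality [Li, Chapter VIII].

**Lemma 5.** *The interchange process on a weighted graph has property (N) at each time $t$. So does any product of independent uniform elements of subgroups $\mathrm{Sym}(A)$.*

*Proof.* Put $z_u=e^{-(t-u)\ell}z$ and $F_u(Y)=\prod_{i\in Y}z_u(i)$. Let $\mathcal G$ be the generator of the process on subsets. The terms for edges leaving $Y$ cancel, and
$$(\partial_u+\mathcal G)F_u(Y)=-\sum_{\{i,j\}\subseteq Y}c_{ij}\big(z_u(i)-z_u(j)\big)^2F_u(Y\setminus\{i,j\})\le0 .$$
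So $\mathbb EF_t(\sigma_tY)\le F_0(Y)$, which is (N).

Property (N) passes to limits in law and, by conditioning, to independent products. A uniform element of $\mathrm{Sym}(A)$ is the long-time limit of the interchange process on the clique $A$. ∎

We also use the van der Waerden permanent inequality in its capacity form [Gu]. For a nonnegative $m\times m$ matrix $M$,
$$\inf_{z>0}\frac{\prod_i(Mz)_i}{\prod_jz_j}\le\frac{m^m}{m!}\operatorname{per}M\le e^m\operatorname{per}M .$$
Suppose $\sigma$ has property (N), and let $H_{ij}=\mathbb P(\sigma i=j)$. Taking $z$ supported on $Y'$, we obtain
$$\mathbb P(\sigma Y=Y')\le e^{m}\operatorname{per}\,(H_{ij})_{i\in Y,\,j\in Y'}\qquad\text{whenever }|Y|=|Y'|=m.\tag{2}$$

### 5.2 Reduction to centered moments

Put $T=\sqrt{\log(n/d)/5}$. Since $4\sqrt5<9$, it suffices to prove $\Gamma(c)\ge(1-4/T)d\lambda$. We may assume $T>4$. Set
$$R=e^{-\ell/(T\lambda)},\qquad \eta=1-e^{-1/T},\qquad t=T/\eta,\qquad\theta=e^{-T}.$$
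Then $R$ is symmetric and stochastic, $I-R$ has gap $\eta$, and $1\le t\le T(T+1)$. Since $d/n=e^{-5T^2}$,
$$32\,dt/n\le e^{-4T^2}.\tag{3}$$

Let $\sigma$ be the interchange process with edge rates $R_{ij}$ at time $t$. Let $[\sigma]$ be the matrix with entries $\mathbf 1\{\sigma i=j\}$, and put $H=\mathbb E[\sigma]=e^{-t(I-R)}$. If $\Pi$ is the projection of $\mathbb R^n$ onto the constants, then $\|H-\Pi\|=\theta$. On functions on $[n]^s$, let $D_s$ be multiplication by the indicator of the tuples with distinct entries.

**Proposition 6.** *For $1\le s\le d$,*
$$\big\|D_s\,\mathbb E([\sigma]-H)^{\otimes s}\big\|\le(23\,\theta)^s .$$

We first deduce Theorem D. Let $f\in V_\mu$ be a unit vector, realized as in (F3). Expanding $[\sigma]=H+([\sigma]-H)$ in each coordinate gives
$$\langle f,e^{-t\Gamma(R)}f\rangle=\sum_{U\subseteq[d]}\big\langle f,\ \big(H^{\otimes U^c}\otimes\mathbb E([\sigma]-H)^{\otimes U}\big)f\big\rangle .$$
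The function $f$ sums to zero in each coordinate of $U^c$, and it vanishes unless the coordinates in $U$ are distinct. So the term indexed by $U$ is at most $\theta^{d-|U|}(23\theta)^{|U|}$. The sum is at most $(24\theta)^d\le e^{-(T-3.2)d}$.

Thus $\Gamma(R)\ge(T-3.2)d/t$ on $V_\mu$. By Lemma 3,
$$\Gamma(c)\ge T\lambda\,\Gamma(R)\ge\eta(T-3.2)\,d\lambda\ge\Big(1-\frac1{2T}\Big)\Big(1-\frac{3.2}T\Big)d\lambda\ge\Big(1-\frac4T\Big)d\lambda ,$$
as required.

### 5.3 Proof of Proposition 6

For $S\subseteq[s]$, let $M_S=\mathbb E\big([\sigma]^{\otimes S}\big)\otimes H^{\otimes S^c}$. This is a doubly stochastic matrix on $[n]^s$, and
$$\mathbb E([\sigma]-H)^{\otimes s}=\sum_{S\subseteq[s]}(-1)^{s-|S|}M_S.\tag{4}$$

**Step 1: isolated particles cancel.** This step is in the spirit of the $v$-function estimates of [FPSV].

Define *system $S$* of $s$ particles, started from a tuple $x$ with distinct entries, as follows. A particle $p$ at $i$ attempts a jump to $j\ne i$ at rate $R_{ij}$. The attempt creates a *contact* between $p$ and every particle at $j$.

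- If $p\in S$ and a particle of $S$ occupies $j$, the two swap with probability $1/2$, and otherwise nothing moves.
- In all other cases, $p$ moves to $j$.

The particles of $S$ perform the interchange process, and the others perform independent walks. So the law of the positions at time $t$ is $M_S(x,\cdot)$.

A *history* is the list of attempts, with their times and outcomes. Its density is the product of the attempt rates and outcome probabilities, times the exponential of minus the integrated total attempt rate. The attempt rates do not depend on $S$. If $p$ has no contact in a history, the outcome probabilities do not depend on whether $p\in S$. That history then has the same density in systems $S$ and $S\triangle\{p\}$, so it contributes zero to (4). Therefore
$$D_s\,\mathbb E([\sigma]-H)^{\otimes s}=\sum_S(-1)^{s-|S|}N_S.\tag{5}$$
Here $N_S(x,y)$ is the probability that system $S$ goes from $x$ to $y$ and every particle has a contact. We set $N_S(x,y)=0$ if $x$ has a repeated entry. Entrywise, $0\le N_S\le M_S$.

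Fix $S$ and put $h(x)=\sum_yN_S(x,y)$.

**Step 2: contacts are rare.** Let $U\subseteq[s]$. Fix the coordinates of $x$ outside $U$, and choose those in $U$ independently and uniformly. We claim that
$$\mathbb E_{x_U}h(x)\le e^{-2T^2|U|}.\tag{6}$$

We construct system $S$ from independent families of Poisson clocks on the edges, each family having rates $R_{ij}$. The particles of $S$ share one family, and every other particle has its own. A particle crosses an incident edge whenever its clock on that edge rings. One further family of *idle* clocks records the failed swaps between particles of $S$. When two particles of $S$ swap or fail to swap, a fair coin decides which one made the attempt.

This construction has the rates of Step 1, and it defines trajectories for all starting tuples. Given the clocks, the position of a particle at any time is a bijective function of its own starting point.

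Suppose every particle has a contact. Take a spanning tree in each component of the contact graph and colour it properly with two colours. The larger colour class within $U$ is a set $W\subseteq U$ with $|W|\ge|U|/2$, each of whose members has a contact outside $W$.

Now fix $W\subseteq U$ and the starting points outside $W$. For $q\in W$, let $Z_q$ count the rings up to time $t$ for which there is some $p\notin W$ such that:

- the ringing edge is incident to the position of $p$ just before the ring, and
- the ringing clock belongs to $p$, belongs to $q$, or is idle.

This count does not depend on $x_W$. Its intensity is at most $3s$, so it is stochastically dominated by a Poisson variable of mean $3st$. A contact of $q$ with a particle outside $W$ requires $q$ to be at an endpoint of the edge at one of these rings. Given the clocks, this leaves at most $2Z_q$ choices for $x_q$.

A Poisson variable $Z$ of mean $a$ satisfies $\|Z\|_m\le a+m$ for integers $m\ge1$, by induction from $\mathbb EZ^m=a\,\mathbb E(Z+1)^{m-1}$. By Hölder's inequality, the probability that $x$ has distinct entries and all members of $W$ have contacts outside $W$ is at most
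$$\mathbb E\prod_{q\in W}\frac{2Z_q}n\le\Big(\frac{8st}n\Big)^{|W|}.$$
Summing over the at most $2^{|U|}$ sets $W$ with $|W|\ge|U|/2$ gives $\mathbb E_{x_U}h\le(32st/n)^{|U|/2}$. Now (3) gives (6).

**Step 3: the norm of $N_S$.** Let $B=\{x:h(x)>\theta^{2s}\}$. By Cauchy–Schwarz, $|N_Sg(x)|^2\le h(x)\,M_S(g^2)(x)$. Since $M_S$ is doubly stochastic,
$$\|\mathbf 1_{B^c}N_S\|\le\theta^s.\tag{7}$$

On $B$ we use $\|\mathbf 1_BN_S\|\le\|\mathbf 1_BM_S\|$. Both $B$ and $M_S$ are invariant under permutations of the coordinates in $S$. By Perron–Frobenius and averaging, $\|\mathbf 1_BM_S\|$ is attained at a nonnegative function $g$ that is symmetric in those coordinates. For such $g$, (2) gives $M_Sg\le e^{|S|}H^{\otimes s}g$ at every tuple with distinct entries, and hence on $B$.

Write $H=\Pi+(H-\Pi)$, and let $\Pi_U$ average over the coordinates in $U$. Then
$$\|\mathbf 1_BN_S\|\le e^{|S|}\|\mathbf 1_BH^{\otimes s}\|\le e^{|S|}\sum_{U\subseteq[s]}\theta^{s-|U|}\|\mathbf 1_B\Pi_U\|.\tag{8}$$
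By (6) and Markov's inequality,
$$\|\mathbf 1_B\Pi_U\|^2=\max_{x_{U^c}}\ \mathbb P_{x_U}(x\in B)\le\min\big(1,\ e^{2Ts-2T^2|U|}\big).$$
Take square roots and use $\min(1,a)\le a^{1/T}$. This gives $\|\mathbf 1_B\Pi_U\|\le e^s\theta^{|U|}$.

Together with (7) and (8), we get $\|N_S\|\le\theta^s+e^{|S|}(2e\theta)^s$. Summing over $S$ in (5) yields the bound
$$(2\theta)^s+\big(2e(1+e)\theta\big)^s\le(23\theta)^s .$$
This proves Proposition 6, and with it Theorems D and B. ∎

## 6. Large blocks and the asymptotic bound in Theorem C

Theorem D and Lemma 2 handle $d=o(n)$, and Corollary 4 handles blocks that are small compared with $d$. To treat the remaining blocks, we show that an eigenvector with eigenvalue appreciably below $\lambda$ is almost annihilated by $P_A$ when $A$ and $d$ are large.

**Lemma 7.** *Let $f\in V_\mu$ be a unit vector with $Lf=(1-\delta)\lambda f$. For every nonempty $A\subseteq[n]$,*
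$$\|P_Af\|\le\frac{20\,n^2}{|A|\,d}\;n^{-\delta/2}.$$

*Proof.* Put $m=|A|$ and $\beta=m/n$. Run the block shuffle for time $t$, obtaining a permutation $\sigma$. Let $Y=\sigma A$ and $\xi=\mathbf 1_Y$. Since $e^{-tL}=\mathbb E\sigma^{-1}$ and $P_A\sigma^{-1}=\sigma^{-1}P_Y$,
$$e^{-(1-\delta)\lambda t}\|P_Af\|\le\mathbb E\|P_Yf\|.\tag{9}$$

Let $\mathbb E'$ denote expectation conditional on the sequence $A_1,\dots,A_N$ of updated blocks. Put
$$\psi=\mathbb E'\xi=P_{A_N}\cdots P_{A_1}\mathbf 1_A .$$
Updating a block $B$ decreases $\|\psi-\beta\mathbf 1\|^2$ by $\|Q_B\psi\|^2$. So (1) gives
$$\mathbb E\|\psi-\beta\mathbf 1\|^2\le me^{-\lambda t},$$
as for the averaging process [AL]. Call the sequence *good* if $\psi_j<\beta/2$ for at most $d/4$ vertices $j$. By Markov's inequality,
$$\mathbb P(\text{not good})\le\frac{16\,me^{-\lambda t}}{d\beta^2}=\frac{16n^2}{md}\,e^{-\lambda t}.\tag{10}$$

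Fix a good sequence. For each vertex $v$, (F1) and $0\le\alpha_{vj}\le2$ give, on $V_\mu$,
$$G_v:=\sum_j\psi_j\alpha_{vj}\ \ge\ \frac\beta2\Big(d-2\cdot\frac d4\Big)=\frac{\beta d}4 .$$
Let $\Sigma$ be the conditional covariance matrix of $\xi$. Its off-diagonal entries are nonpositive, by Lemma 5 applied to $\sigma^{-1}$ with $z=\mathbf 1_A$. Its row sums vanish, because $|Y|=m$. Also $\Sigma_{jj}\le\psi_j$. Diagonal dominance now gives $\Sigma\le2\operatorname{diag}(\psi)$.

Put $u=G_v^{-1}f$. If $v\in Y$, then $P_Y\alpha_{vj}=0$ for all $j\in Y$, and so
$$P_Yf=P_Y\sum_j(\psi_j-\xi_j)\alpha_{vj}u .$$
Consequently
$$\mathbb E'\big[\xi_v\|P_Yf\|^2\big]\le\sum_{i,j}\Sigma_{ij}\langle\alpha_{vi}u,\alpha_{vj}u\rangle\le2\sum_j\psi_j\|\alpha_{vj}u\|^2=4\langle f,G_v^{-1}f\rangle\le\frac{16}{\beta d}.$$
Summing over $v$ and dividing by $m$ gives $\mathbb E'\|P_Yf\|^2\le16/(\beta^2d)$.

Choose $t$ with $e^{-\lambda t}=n^{-1/2}$. Combining the last bound with (10), and using $d\le n$,
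$$\mathbb E\|P_Yf\|\le\frac{16n^2}{md}\,n^{-1/2}+\frac{4n}{m\sqrt d}\le\frac{20n^2}{md}\,n^{-1/2}.$$
The lemma follows from (9). ∎

**End of the proof of Theorem C.** Write $\gamma=(1-\delta)\lambda$, and let $f\in V_\mu$ be a unit eigenvector with eigenvalue $\gamma$. Put $\Lambda=\log n$, and suppose for contradiction that $\delta>8\Lambda^{-1/3}$. Since $\delta\le1$, we have $\Lambda>512$.

Theorem D and Lemma 2 give $\delta\le9/\sqrt{\log(n/d)}$. As $\delta^3\Lambda>512$,
$$4\log(n/d)\le324/\delta^2\le\tfrac23\,\delta\Lambda.\tag{11}$$

Call a block *large* if its size exceeds $d/(4\log2n)$. Let $w^*$ be the total weight of the large blocks. Let $\rho\in[0,1]$ be the maximum of $\|P_Af\|$ over them, with $\rho=0$ if there are none. Let $L'$ be the Laplacian of the other blocks, and $\lambda'$ its one-particle gap.

Since $Q_A\le1$, we have $\lambda\le\lambda'+w^*$. By Corollary 4, $L'\ge\lambda'$ on $V_\mu$. Hence
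$$(1-\delta)\lambda=\langle f,Lf\rangle\ge\lambda'+(1-\rho^2)w^*\ge(1-\rho^2)\lambda .$$
So $\delta\le\rho^2$, and Lemma 7 gives
$$\delta\le6400\,(n/d)^4(\log2n)^2\,e^{-\delta\Lambda}.$$
Taking logarithms and using (11),
$$\tfrac83\Lambda^{2/3}<\tfrac13\delta\Lambda\le\log\frac{6400(\log2n)^2}{\delta}\le\log(6400\,\Lambda^3).$$
This is false for $\Lambda\ge512$. At $\Lambda=512$ the left side exceeds $170$ and the right side is below $28$, and the left side grows faster from there on.

Thus $\delta\le8(\log n)^{-1/3}$. Together with Section 4, this proves Theorem C. ∎
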